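\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ex}{\mathop{\mathbb{E}}\nolimits}
\renewcommand{\Pr}{\mathop{\mathrm{Pr}}\nolimits}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\title{Modified log-Sobolev inequalities beyond $1/r$ for the bases-exchange walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be an $r$-homogeneous strongly log-concave Rayleigh distribution whose samples miss each element with probability at most $q$.
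We prove that its bases-exchange walk has modified log-Sobolev constant at least of order $\frac{\log\log(1/q)}{rq\log(1/q)}$, and that this order is optimal.
We also determine the entropy contraction constant of every such distribution up to a universal factor, and add a non-negative term to the inequality of Cryan, Guo and Mousa for all homogeneous strongly log-concave distributions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a distribution on the $r$-element subsets of $[n]$, with support $\Omega$.
It is \emph{strongly log-concave} (SLC) if its generating polynomial $\sum_B\pi(B)\prod_{i\in B}x_i$ and all the non-zero partial derivatives of this polynomial are log-concave on the positive orthant.
The uniform distribution on the bases of a matroid is the main example \citep{ALOV19,BH20}.
From a set $B$, the \emph{bases-exchange walk} $P$ deletes a uniformly random element, and then moves to a set $B'\in\Omega$ containing the other $r-1$ elements, chosen with probability proportional to $\pi(B')$.
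Its modified log-Sobolev constant is
\[
  \rho(P):=\inf_f\frac{\cE(f,\log f)}{\Ent_\pi f},
\]
where $f$ ranges over non-constant positive functions, $\cE(f,g):=\Ex_\pi[(f-Pf)g]$, and $\Ent_\pi f:=\Ex_\pi[f\log f]-\Ex_\pi f\log\Ex_\pi f$.
\citet{CGM21} proved that
\begin{equation}\label{eq:CGM}
  \rho(P)\ge 1/r
\end{equation}
whenever $\pi$ is SLC.

This bound is tight for partition matroids with large blocks, but it can be far from the truth when a sample contains almost every element.
Suppose, for instance, that $B$ is the complement of a uniform spanning tree of $K_N$.
Then $P$ adds a random edge to the tree and removes a random edge of the resulting cycle, which is the chain studied by \citet{RTF18}.
Here $r$ has order $N^2$, although the tree has only $N-1$ edges.

Our aim is to find the right replacement for \eqref{eq:CGM} in this regime.
We assume throughout that $|\Omega|\ge2$ and that every element lies in some set of $\Omega$, since the other elements play no role.
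Put
\[
  q:=\max_{i\in[n]}\Pr_{B\sim\pi}(i\notin B)\in(0,1),\qquad L:=\log(1/q).
\]
We say that $\pi$ is \emph{Rayleigh} if, for every positive vector $w$, the events $i\in B$ and $j\in B$ (for $i\neq j$) are non-positively correlated under the distribution proportional to $\pi(B)\prod_{k\in B}w_k$.
Every homogeneous strongly Rayleigh distribution is both SLC and Rayleigh \citep{BBL09,BH20}.
This covers weighted spanning trees, their complements, and determinantal measures of fixed size.
The Rayleigh matroids of \citet{CW06} give further examples, such as the Fano matroid.

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ such that, for every $r$-homogeneous SLC Rayleigh distribution,
\[
  \rho(P)\ge\frac{c}{rq}\cdot\frac{\log(2+L)}{1+L}.
\]
For complements of uniform spanning trees of $K_N$, the reverse inequality holds with another universal constant.
\end{theorem}

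The bound is always at least of order $1/r$, and it exceeds \eqref{eq:CGM} by an unbounded factor as $q\to0$.
It does not involve $n$ or the smallest probability of $\pi$.
For $K_N$ it gives $\rho(P)=\Theta\big(\frac{\log\log N}{N\log N}\big)$, so both logarithms are really present.

We prove two further results, stated in Section~\ref{sec:main}.
The proof of \eqref{eq:CGM} shows that deleting one element contracts relative entropy by the factor $1-1/r$.
For \emph{every} distribution in Theorem~\ref{thm:main}, we show that the best factor is $1-\Theta\big(\frac1{rq(1+L)}\big)$.
In particular, this route cannot yield the factor $\log(2+L)$.
That factor comes from a strengthening of \eqref{eq:CGM}, Theorem~\ref{thm:extra}, which holds for all SLC distributions.

Several refinements of \eqref{eq:CGM} are known.
\citet{ALOVV21} proved the mixing time bound $O(r\log(r/\eps))$.
\citet{CW26} treated inhomogeneous ultra-log-concave measures.
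\citet{Erc26} extended \eqref{eq:CGM} to matrix-valued functions, and improved it for simple matroids by a factor that tends to $1$ as $r\to\infty$.
\citet{HS23} proved modified log-Sobolev inequalities under the stochastic covering property.

The closest work is that of \citet{ALV22}.
They discovered that small marginals speed up this walk for strongly Rayleigh distributions, and obtained bounds that are optimal up to factors polylogarithmic in $n$.
Theorem~\ref{thm:main} removes the dependence on $n$, finds the optimal dependence on $q$, and applies to a larger class.
Lemma~\ref{lem:loss} below is a version of their boosted entropic independence.
The factor $\log(1/q)$ is familiar from the log-Sobolev constant of the Bernoulli--Laplace model \citep{LY98}.
Other separations between entropy contraction and modified log-Sobolev constants were found by \citet{CCGP24}.

Our proof reveals the elements of $B$ gradually, as in the field dynamics of \citet{CFYZ21} and the negative-fields localization of \citet{CE22}.
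The speed of revealing is adapted to the current conditional distribution, an idea that goes back to \citet{Eld13}.
Anari, Liu and Vuong show that, with high probability, all conditional marginals stay small simultaneously.
We instead pause an element whenever its conditional probability of being absent is too large.
The Rayleigh property implies that pauses are short on average, whichever set $B$ is being revealed.

Some hypothesis beyond SLC is necessary: there are SLC distributions with $q\to0$ and $\rho(P)=O(1/r)$.
We expect Theorem~\ref{thm:main} to hold for the uniform distribution on the bases of every matroid.
We have not been able to prove this for matroids that are not Rayleigh.

Section~\ref{sec:prelim} collects background, and Section~\ref{sec:main} states the results in full.
The lower bounds are proved in Section~\ref{sec:decay} and the upper bounds in Section~\ref{sec:upper}.
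The SLC counterexample is in Appendix~\ref{sec:SLC}.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive universal constants, which we do not optimise.
We write $B-i$ for $B\setminus\{i\}$, and $X_i:=\ind{i\notin B}$.

\subsection{Markov chains and entropy}

The walk $P$ is reversible with respect to $\pi$.
We use the standard bound $\rho(P)\le2\,\cE(g,g)/\Var_\pi g$ for non-constant $g$ \citep{BT06}.
Let
\[
  \Psi(a,b):=a\log(a/b)-a+b ,
\]
with $\Psi(0,b)=b$.
This function is non-negative and homogeneous of degree one.
For $a\geq0$ and $b>0$ it satisfies
\begin{align}
  \Psi(a,b)&=(a-b)^2\int_0^1\frac{(1-v)\,dv}{b+v(a-b)}\le\frac{(a-b)^2}{b},\label{eq:Taylor}\\
  \beta a&\le\Psi(a,b)+b(e^\beta-1)\qquad\text{for all }\beta\in\mathbb R.\label{eq:Young}
\end{align}

Let $\pi^\downarrow$ be the law of a sample of $\pi$ after a uniformly random element is deleted.
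For $I$ in its support, let $f^\downarrow(I):=\Ex_\pi[f(B)\mid I\subset B]$.
The \emph{entropy contraction constant} is
\[
  \kappa(\pi):=\inf_f\left(1-\frac{\Ent_{\pi^\downarrow}f^\downarrow}{\Ent_\pi f}\right),
\]
over non-constant $f\ge0$.
By data processing, $\KL{\nu P}{\pi}\le(1-\kappa(\pi))\KL{\nu}{\pi}$ for every distribution $\nu$ on $\Omega$, where $D$ is relative entropy.

For a function $h$ on $(r-1)$-sets, define
\begin{align*}
  \cH_\pi(f,h)&:=\sum_B\pi(B)\sum_{i\in B}\Psi\big(f(B),h(B-i)\big),\\
  \cJ_\pi(f,h)&:=\sum_B\pi(B)\sum_{i\in B}\Big[\Psi\big(f(B),h(B-i)\big)+\Psi\big(h(B-i),f(B)\big)\Big].
\end{align*}
Group the terms according to $I=B-i$, and note that $\Psi(a,b)+\Psi(b,a)=(a-b)\log(a/b)$.
This gives
\begin{align}
  \cH_\pi(f,h)\ge\cH_\pi(f,f^\downarrow)&=r\big(\Ent_\pi f-\Ent_{\pi^\downarrow}f^\downarrow\big),\label{eq:H}\\
  \cJ_\pi(f,f^\downarrow)&=r\,\cE(f,\log f).\label{eq:J}
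\end{align}

\subsection{Strongly log-concave distributions}

By \citet{BH20}, $\pi$ is SLC if and only if $\Omega$ is the set of bases of a matroid and each derivative of order $r-2$ of the generating polynomial is a quadratic form with at most one positive eigenvalue.
The class is closed under \emph{external fields}, that is, under reweighting by $\prod_{i\in B}w_i$ with $w>0$.
It is also closed under passing to the law of $B\setminus R$ given $R\subseteq B$.

Lemma~11 of \citet{CGM21} states that $\kappa(\pi)\ge1/r$ for SLC $\pi$ (the case $r=1$ is trivial).
By \eqref{eq:H}, it has the following form.

\begin{proposition}[Cryan, Guo and Mousa]\label{prop:CGM}
If $\pi$ is SLC, then $\Ent_\pi f\le\cH_\pi(f,h)$ for all positive $f$ and $h$.
\end{proposition}

\subsection{Rayleigh distributions}

The Rayleigh property is preserved by external fields.
It is also preserved by conditioning on $R\subseteq B$, which is a limit of external fields.
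We need a one-sided form of the entropic independence of \citet{AJKPV22}.

\begin{lemma}\label{lem:EI}
Let $\mu$ be Rayleigh and let $\nu$ have the same support.
Put $m_i:=\Ex_\mu X_i$ and $z_i:=\Ex_\nu X_i$.
Then
\[
  \sum_{i:\,z_i>m_i}\Psi(z_i,m_i)\le\KL{\nu}{\mu}
  \qquad\text{and}\qquad
  \sum_{i:\,z_i<m_i}\Psi(z_i,m_i)\le\KL{\nu}{\mu}.
\]
\end{lemma}

\begin{proof}
Let $G(y):=\Ex_\mu\prod_iy_i^{X_i}$ for $y>0$.
Every entry of the Hessian of $\log G$ is non-positive.
Off the diagonal this is the Rayleigh property, and on the diagonal it holds because $G$ is multiaffine.
If all coordinates of $y-\mathbf 1$ have the same sign, then $\log G$ is therefore concave on the segment from $\mathbf 1$ to $y$, and $\log G(y)\le\sum_im_i(y_i-1)$.
The variational formula for relative entropy now gives
\[
  \KL{\nu}{\mu}\ge\sum_iz_i\log y_i-\log G(y)\ge\sum_i\big[z_i\log y_i-m_i(y_i-1)\big].
\]
Take $y_i=z_i/m_i$ on the relevant set of indices, and $y_i=1$ elsewhere.
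\end{proof}

\section{Main results}\label{sec:main}

The first assertion of Theorem~\ref{thm:main} is part of the following statement.

\begin{theorem}\label{thm:complete}
Every $r$-homogeneous SLC Rayleigh distribution satisfies
\begin{align}
  \frac{c}{rq(1+L)}\le{}&\kappa(\pi)\le\frac{2}{rq(1+L)},\label{eq:kappa}\\
  \frac{c\log(2+L)}{rq(1+L)}\le{}&\rho(P)\le\frac{2}{rq}.\label{eq:rho}
\end{align}
\end{theorem}

Neither side of \eqref{eq:rho} can be improved by more than a constant factor.
For the uniform distribution on the $r$-subsets of $[r+1]$, we have $q=1/(r+1)$ and $f-Pf=\frac{r+1}{2r}(f-\Ex_\pi f)$, so $\rho(P)\ge1/2$.
The other side is attained by spanning trees.

\begin{proposition}\label{prop:trees}
If $B$ is the complement of a uniform spanning tree of $K_N$, then $q=2/N$ and
\[
  \rho(P)\le\frac{C\log(2+L)}{rq(1+L)}.
\]
\end{proposition}

The next result does not need the Rayleigh property.
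For $p,u\geq0$ let
\[
  \chi(p,u):=\sup_{\beta>-1}\big[p\log(1+\beta)-u(e^\beta-1)\big].
\]
This quantity is non-negative, and it vanishes only when $p=u$.
For fixed $p>0$ it grows like $p\log\log(1/u)$ as $u\to0$.

\begin{theorem}\label{thm:extra}
Let $\pi$ be $r$-homogeneous and SLC.
Let $f>0$ satisfy $\Ex_\pi f=1$, and put $\nu:=f\pi$.
Then, for every positive $h$,
\[
  \Ent_\pi f+\sum_{i}\chi\big(\pi(i\in B),\nu(i\in B)\big)\le\cJ_\pi(f,h).
\]
In particular, the left side is at most $r\,\cE(f,\log f)$.
\end{theorem}

Pinsker's inequality turns \eqref{eq:kappa} into a bound on the total variation mixing time.
The Herbst argument, in the form of \citet[Lemma 15]{CGM21}, turns \eqref{eq:rho} into a tail bound.

\begin{corollary}
Let $\pi$ be as in Theorem~\ref{thm:complete}, and let $\pi_{\min}:=\min_{B\in\Omega}\pi(B)$.
For $0<\eps\le1/4$,
\[
  t_{\mathrm{mix}}(P,\eps)\le\Big\lceil Crq(1+L)\Big(\log\log\frac1{\pi_{\min}}+\log\frac1{2\eps^2}\Big)\Big\rceil .
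\]
If $\sum_{B'}P(B,B')(g(B)-g(B'))^2\le v$ for all $B\in\Omega$, then for $t\ge0$,
\[
  \Pr_\pi\big(|g-\Ex_\pi g|\ge t\big)\le2\exp\Big(-\frac{c\,t^2\log(2+L)}{rq(1+L)\,v}\Big).
\]
\end{corollary}

For complements of spanning trees of a bridgeless graph, $q$ is the largest effective resistance of an edge.
On a $d$-regular graph with $N$ vertices and edge resistances $O(1/d)$, the walk thus mixes in $O(N\log d\log N)$ steps, while \eqref{eq:CGM} gives $O(Nd\log N)$.

\section{Decay of relative entropy}\label{sec:decay}

\subsection{The additional term}

We obtain Theorem~\ref{thm:extra} by applying Proposition~\ref{prop:CGM} under an external field, and paying for the field with the second half of $\cJ_\pi$.

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
Write $p_i:=\pi(i\in B)$ and $u_i:=\nu(i\in B)$.
Fix numbers $\beta_i>-1$, and put
\[
  w_i:=1+\beta_i,\qquad w^A:=\prod_{i\in A}w_i,\qquad Z:=\Ex_\pi w^B .
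\]
The distribution $\pi'(B):=\pi(B)w^B/Z$ is SLC.
Apply Proposition~\ref{prop:CGM} to $\pi'$ with the functions $Zf(B)/w^B$ and $Zh(I)/w^I$.
The left side is $\KL{\nu}{\pi'}$, and by homogeneity of $\Psi$ we get
\[
  \Ent_\pi f-\sum_iu_i\log w_i+\log Z\le\sum_B\pi(B)\sum_{i\in B}\Psi\big(f(B),w_ih(B-i)\big).
\]
For $a,b>0$, inequality \eqref{eq:Young} gives
\[
  \Psi(a,w_ib)=\Psi(a,b)-a\log w_i+\beta_ib
  \le\Psi(a,b)+\Psi(b,a)-a\log w_i+a(e^{\beta_i}-1).
\]
After we substitute this, the terms $u_i\log w_i$ cancel, leaving
\[
  \Ent_\pi f+\log Z\le\cJ_\pi(f,h)+\sum_iu_i(e^{\beta_i}-1).
\]
Jensen's inequality gives $\log Z\ge\sum_ip_i\log(1+\beta_i)$.
It remains to optimise each $\beta_i$.
The last assertion follows from \eqref{eq:J}.
\end{proof}

\subsection{Revealing a set with pauses}

For the rest of this section, $\pi$ is SLC and Rayleigh.
If $L\le20$, the lower bounds in Theorem~\ref{thm:complete} follow from Proposition~\ref{prop:CGM} and \eqref{eq:CGM}.
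So we assume that $L>20$.
By scaling and continuity, it suffices to consider $f>0$ with $\Ex_\pi f=1$.
Fix such an $f$ and put $\nu:=f\pi$.

Time $s$ runs over $[0,S]$, where $S:=L-20$.
Define
\[
  x=x(s):=L-s\in[20,L],\qquad \delta=\delta(s):=x^2e^{-x}.
\]
Then $\delta\le10^{-6}$ and $\int_0^S\delta\,ds\le442e^{-20}\le10^{-6}$.

The state of the process is a set $R$ of revealed elements together with a vector $T\in\mathbb R_{\ge0}^n$ of exposure times.
The state at time $s$ determines
\begin{equation}\label{eq:posterior}
  \pi_s(B)\propto\pi(B)\,\ind{R\subseteq B}\prod_{i\in B}e^{-T_i},\qquad
  F_s:=\Ex_{\pi_s}f,\qquad \nu_s:=f\pi_s/F_s,
\end{equation}
as well as
\[
  q_i:=\Ex_{\pi_s}X_i,\qquad z_i:=\Ex_{\nu_s}X_i,\qquad a_i:=\ind{i\notin R}\,\max\{0,\,1-q_i/\delta\}.
\]
Note that $a_i\le1-q_i$, and that $a_i>0$ implies $q_i<\delta$.
For $i\in R$ we have $q_i=z_i=a_i=0$.

Given a hidden set $B\in\Omega$, start from $R=\emptyset$ and $T=0$.
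Let $dT_i/ds=a_i$ for every $i$, and add each $i\in B$ to $R$ at rate $a_i$.
The differential equation is Lipschitz and there are at most $r$ jumps, so the process is well defined.
Write $\Pr_B$ for its law, and $\Pr_\pi$ or $\Pr_\nu$ when $B$ is drawn from $\pi$ or $\nu$.
Let $\cF_s$ be generated by the trajectory of $(R,T)$ up to time $s$.

Under $\Pr_B$, the likelihood of such a trajectory is $\ind{R\subseteq B}\prod_{i\in B}e^{-T_i}$ times the product of the rates at which its jumps occurred.
The latter product does not depend on $B$.
This has the following consequences.
\begin{itemize}
\item Given $\cF_s$, the law of $B$ is $\pi_s$ under $\Pr_\pi$ and $\nu_s$ under $\Pr_\nu$.
\item The density of $\Pr_\nu$ with respect to $\Pr_\pi$ on $\cF_s$ is $F_s$.
\item Under $\Pr_\nu$ and in the filtration $(\cF_s)$, each $z_i$ is a martingale, and $i$ is revealed at rate $a_i(1-z_i)$.
\end{itemize}

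Let $\Sigma$ be the covariance matrix of $(X_i)$ under $\pi_s$.
By \eqref{eq:posterior},
\begin{equation}\label{eq:moves}
  \frac{\partial q_j}{\partial T_i}=\Sigma_{ij},
  \qquad\text{and revealing $i$ changes $q_j$ by }-\frac{\Sigma_{ij}}{1-q_i}.
\end{equation}
The same formulas hold for the $z_j$, with covariances taken under $\nu_s$.
Below, the \emph{drift} of a function of the state is the generator applied to it, and sums containing a factor $a_i$ are restricted to $a_i>0$.

The following estimate is the key step. Its first part holds for each individual $B$.

\begin{lemma}\label{lem:survival}
Let $\tau:=2e^{20}q$.
\begin{enumerate}
\item For every $B\in\Omega$ and $j\in B$, we have $\Pr_B(j\notin R_S)\le\tau$.
\item For every $j$ and every stopping time $\sigma\le S$, we have $\Ex_\nu[q_j(S)\mid\cF_\sigma]\le q_j(\sigma)+2\cdot10^{-6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:moves}, the drift of $q_j$ under $\Pr_B$ is
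\[
  \sum_ia_i\Sigma_{ij}\Big(1-\frac{\ind{i\in B}}{1-q_i}\Big).
\]
For $i\ne j$ we have $\Sigma_{ij}\le0$, since $\pi_s$ is Rayleigh.
The $i$th term is then at most $a_i|\Sigma_{ij}|q_i/(1-q_i)\le\delta|\Sigma_{ij}|$.
As $\sum_iX_i$ is constant, $\sum_{i\ne j}|\Sigma_{ij}|=\Sigma_{jj}\le q_j$.
So the terms with $i\ne j$ contribute at most $\delta q_j$ in total.
The term $i=j$ is non-positive if $j\in B$, and is at most $a_jq_j\le\delta$ otherwise.
The drift is therefore at most $2\delta$ for every $B$, which proves (2).

If $j\in B$, the drift is at most $\delta q_j$.
Hence $\Ex_Bq_j(s)\le q\exp(\int_0^S\delta)\le2q$.
Let $U(s):=\Pr_B(j\notin R_s)$.
Since $a_j\ge\ind{j\notin R}-q_j/\delta$,
\[
  U'(s)=-\Ex_Ba_j\le-U(s)+2q/\delta(s).
\]
We have $e^{-S}=e^{20}q$ and $e^{-(S-s)}/\delta(s)=e^{20}/x^2$, so
\[
  U(S)\le e^{20}q+2e^{20}q\int_{20}^L\frac{dx}{x^2}\le\tau.\qedhere
\]
\end{proof}

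Define
\[
  H(s):=\Ex_\nu\KL{\nu_s}{\pi_s},\qquad
  \cX:=\Ex_\nu\sum_i\chi\big(1-q_i(S),1-z_i(S)\big),
\]
so that $H(0)=\Ent_\pi f$.
Few elements of $B$ remain hidden at time $S$, and this lets us gain a factor $\tau$.

\begin{lemma}\label{lem:terminal}
We have $H(S)\le\tau\,\cH_\pi(f,f^\downarrow)$ and $H(S)+\cX\le\tau r\,\cE(f,\log f)$.
\end{lemma}

\begin{proof}
The law of $B\setminus R_S$ under $\pi_S$ is SLC.
Apply Proposition~\ref{prop:CGM} to it with the functions $f/F_S$ and $f^\downarrow/F_S$, where $f^\downarrow$ is still defined using $\pi$.
This gives
\[
  F_S\,\KL{\nu_S}{\pi_S}\le\sum_B\pi_S(B)\sum_{i\in B\setminus R_S}\Psi\big(f(B),f^\downarrow(B-i)\big).
\]
(If $|R_S|=r$, both sides vanish.)
Take expectations under $\Pr_\pi$.
The left side becomes $H(S)$.
On the right, Lemma~\ref{lem:survival} gives, for $i\in B$,
\[
  \Ex_\pi\big[\pi_S(B)\ind{i\notin R_S}\big]=\pi(B)\Pr_B(i\notin R_S)\le\tau\pi(B).
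\]
All terms are non-negative, so the first inequality follows.

For the second, use Theorem~\ref{thm:extra} in place of Proposition~\ref{prop:CGM}, and then \eqref{eq:J}.
The revealed elements contribute $\chi(1,1)=0$ to $\cX$.
\end{proof}

\subsection{The loss of entropy}

Only elements with small $q_i$ are exposed, and this makes the loss of entropy slow.

\begin{lemma}\label{lem:loss}
For $\eta\in[1/8,1]$ and almost every $s$,
\[
  -H'(s)\le\Big(\frac{\eta}{\log(\eta/\delta)-1}+2\delta\Big)H(s)+\Ex_\nu\sum_ia_i\ind{z_i>\eta}.
\]
\end{lemma}

\begin{proof}
Since $\KL{\nu_s}{\pi_s}=\Ex_{\nu_s}\log f-\log F_s$, we have $H(s)=H(0)-\Ex_\nu\log F_s$.
By \eqref{eq:posterior}, $\partial\log F_s/\partial T_i=z_i-q_i$, and revealing $i$ changes $\log F_s$ by $\log\frac{1-z_i}{1-q_i}$.
Thus $H$ is absolutely continuous, and
\[
  -H'(s)=\Ex_\nu\sum_ia_i\Psi(1-z_i,1-q_i)\le\Ex_\nu\sum_ia_i\frac{(z_i-q_i)^2}{1-q_i},
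\]
where we used \eqref{eq:Taylor}.
A term with $z_i>\eta$ is at most $a_i$.

Each remaining non-zero term is at most $(z_i-q_i)^2$, and has $0<q_i<\delta$.
By \eqref{eq:Taylor}, the ratio $\Psi(z,q_i)/(z-q_i)^2$ is non-increasing in $z$, and its value at $z=q_i$ is $1/(2q_i)$.
So if $z_i<q_i$, then $(z_i-q_i)^2\le2\delta\,\Psi(z_i,q_i)$.
If $q_i<z_i\le\eta$, then
\[
  (z_i-q_i)^2\le\frac{(\eta-q_i)^2}{\Psi(\eta,q_i)}\Psi(z_i,q_i)\le\frac{\eta}{\log(\eta/\delta)-1}\Psi(z_i,q_i).
\]
Sum over $i$ and apply Lemma~\ref{lem:EI} to $\pi_s$ and $\nu_s$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:kappa}]
Take $\eta=1$ in Lemma~\ref{lem:loss}.
The last term vanishes, so
\[
  \log\frac{H(0)}{H(S)}\le\int_{20}^L\Big(\frac1{x-2\log x-1}+2x^2e^{-x}\Big)dx\le\log L+C .
\]
Lemma~\ref{lem:terminal} and \eqref{eq:H} give
\[
  \Ent_\pi f\le CL\,H(S)\le C'rqL\big(\Ent_\pi f-\Ent_{\pi^\downarrow}f^\downarrow\big).\qedhere
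\]
\end{proof}

\subsection{The iterated logarithm}

The full factor $L$ is lost only because of elements that spend a long time exposed with $z_i$ bounded away from zero.
For such an element $z_i$ becomes extremely close to $1$, and then it makes a large contribution to $\cX$.

To make this precise, let $\theta:=1-e^{-\sqrt L}$, and define the stopping times
\begin{align*}
  \sigma_i&:=\inf\{s\le S:\ q_i\le\delta\text{ and }z_i\ge1/8\},\\
  \sigma_i'&:=\inf\{s\le S:\ q_i\le\delta\text{ and }z_i\ge\theta\},
\end{align*}
with $\inf\emptyset=\infty$.
By right-continuity, the defining conditions hold at these times when they are finite.
Put
\[
  M:=\sum_i\Pr_\nu(\sigma_i\le S),\qquad M':=\sum_i\Pr_\nu(\sigma_i'\le S),\qquad
  A(s):=\Ex_\nu\sum_ia_i\ind{1/8<z_i<\theta}.
\]

\begin{lemma}\label{lem:counts}
We have $M\le300\,\cX$ and $M'\le6\,\cX/\log L$.
\end{lemma}

\begin{proof}
Let $\sigma$ be $\sigma_i$ or $\sigma_i'$, and fix $\beta\ge0$.
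Use this $\beta$ in the definition of $\chi$.
By Lemma~\ref{lem:survival}(2) and the martingale property of $z_i$, on the event $\sigma\le S$ we have
\[
  \Ex_\nu\big[\chi(1-q_i(S),1-z_i(S))\mid\cF_\sigma\big]\ge(1-3\cdot10^{-6})\log(1+\beta)-(1-z_i(\sigma))(e^\beta-1).
\]
For $\sigma=\sigma_i$ take $\beta=1/20$.
The right side is then at least $0.0487-0.0449>1/300$.
For $\sigma=\sigma_i'$ take $\beta=\sqrt L$.
The right side is then at least $0.99\log(1+\sqrt L)-1$, which exceeds $\frac16\log L$ because $L>20$.
Since $\chi\ge0$, summing over $i$ proves both claims.
\end{proof}

\begin{lemma}\label{lem:occupation}
We have $A(s)\le M$ for all $s$, and $\int_0^SA(s)\,ds\le256\sqrt L\,M$.
\end{lemma}

\begin{proof}
The $j$th summand in the definition of $A$ is at most $1$ and vanishes before time $\sigma_j$.
This gives the first claim.

Let $\Theta(z):=-\log(1-z)$ on $[0,\theta]$, and continue $\Theta$ along its tangent line on $[\theta,1]$.
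Then $\Theta$ is convex and continuously differentiable, and $0\le\Theta\le\sqrt L+1$.
Let $\Delta_i$ be the change in $z_j$ caused by revealing $i$.
By \eqref{eq:moves} for $\nu_s$, the drift of $\Theta(z_j)$ under $\Pr_\nu$ is
\[
  \sum_ia_i(1-z_i)\big[\Theta(z_j+\Delta_i)-\Theta(z_j)-\Theta'(z_j)\Delta_i\big].
\]
Every term is non-negative.
We have $\Delta_j=-z_j$, so when $1/8<z_j<\theta$ the term $i=j$ equals
\[
  a_j\big[z_j+(1-z_j)\log(1-z_j)\big]\ge a_jz_j^2/2\ge a_j/128 .
\]
Dynkin's formula between the times $\min\{\sigma_j,S\}$ and $S$ yields
\[
  \Ex_\nu\int_0^Sa_j\ind{1/8<z_j<\theta}\,ds\le128(\sqrt L+1)\Pr_\nu(\sigma_j\le S).
\]
Now sum over $j$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:rho}]
Take $\eta=1/8$ in Lemma~\ref{lem:loss}.
For $x\ge20$ we have
\[
  \log(\eta/\delta)-1=x-2\log x-1-\log8\ge x/2
  \qquad\text{and}\qquad 2\delta\le1/(4x).
\]
Also $\Ex_\nu\sum_ia_i\ind{z_i\ge\theta}\le M'$.
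Therefore $-H'\le H/(2x)+A+M'$.
Since $dx/ds=-1$, this says that
\[
  \frac{d}{ds}\,\frac{H(s)}{\sqrt x}\ge-\frac{A(s)+M'}{\sqrt x}.
\]
Use the first bound of Lemma~\ref{lem:occupation} where $x\le\sqrt L$, and the second where $x>\sqrt L$.
This gives
\[
  \int_0^S\frac{A(s)}{\sqrt x}\,ds\le2L^{1/4}M+L^{-1/4}\cdot256\sqrt L\,M=258L^{1/4}M .
\]
We also have $\int_0^Sx^{-1/2}ds\le2\sqrt L$.
Integrating, and then using Lemma~\ref{lem:counts}, we obtain
\[
  \Ent_\pi f=H(0)\le\sqrt L\,H(S)+258L^{3/4}M+2LM'\le\frac{CL}{\log L}\big(H(S)+\cX\big).
\]
By Lemma~\ref{lem:terminal}, the right side is at most $C'\,\frac{rqL}{\log L}\,\cE(f,\log f)$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

The upper bounds in Theorem~\ref{thm:complete} come from a single coordinate.

\begin{proof}[Proof of the upper bounds in \eqref{eq:kappa} and \eqref{eq:rho}]
Choose $j$ with $\Ex_\pi X_j=q$.
A step from a set containing $j$ loses $j$ with probability at most $1/r$.
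So $\cE(X_j,X_j)\le(1-q)/r$, while $\Var_\pi X_j=q(1-q)$.
This gives $\rho(P)\le2/(rq)$.

Next, $\Ent_\pi X_j=qL$.
Let $h(I):=\ind{j\notin I}$.
The only non-zero terms of $\cH_\pi(X_j,h)$ have $i=j\in B$, so $\cH_\pi(X_j,h)=1-q$.
By \eqref{eq:H} and the inequality $1-q\le\min\{1,L\}$,
\[
  \kappa(\pi)\le\frac{1-q}{rqL}\le\frac{2}{rq(1+L)}.\qedhere
\]
\end{proof}

The example of spanning trees exploits the fact that an edge at a leaf is rarely removed in a single step.
A test function can therefore descend in two stages.

\begin{proof}[Proof of Proposition~\ref{prop:trees}]
We identify each state with its spanning tree.
By symmetry $q=2/N$.
In view of the bound $\rho(P)\le 2/(rq)$, we may assume that $N$ is large.

Fix an edge $uv$.
Let $\Omega_0$ consist of the trees in which $v$ is a leaf adjacent to $u$.
Let $\Omega_1$ consist of the other trees containing $uv$, and $\Omega_2$ of the trees not containing it.
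Set
\[
  f:=N\text{ on }\Omega_0,\qquad f:=N/\log N\text{ on }\Omega_1,\qquad f:=1\text{ on }\Omega_2 .
\]
Cayley's formula gives $\pi(\Omega_0)=(N-1)^{N-3}/N^{N-2}$, which lies in $[1/(eN),1/N]$.
Moreover $f\ge1$ and $\Ex_\pi f\le3$.
Hence
\[
  \Ent_\pi f\ge e^{-1}\log N-3\log3 .
\]

Let $Q_{jk}=Q_{kj}$ be the stationary probability of a step from $\Omega_j$ to $\Omega_k$.
Each non-tree edge is chosen for insertion with probability $1/r$.
A step from $\Omega_2$ to $\Omega_1$ must insert $uv$, so $Q_{12}\le1/r$.
A step out of $\Omega_0$ must insert one of the $N-2$ other edges $vw$, so $Q_{01}\le1/r$.

Given $\Omega_0$, deleting $v$ leaves a uniform spanning tree on $m:=N-1$ vertices.
Let $d$ be the distance from $u$ to $w$ in that tree.
After $vw$ is inserted, the edge $uv$ is removed with probability $1/(d+2)$.
A given path with $\ell$ edges lies in the tree with probability $(\ell+1)m^{-\ell}$ \citep{Moo70}, and there are at most $m^{\ell-1}$ such paths from $u$ to $w$.
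Thus $\Pr(d=\ell)\le(\ell+1)/m$.
Splitting at $\ell=\sqrt m$ gives $\Ex\frac1{d+2}\le2/\sqrt m$, and so $Q_{02}\le2/(r\sqrt m)$.

Combining these estimates,
\[
  \cE(f,\log f)\le Q_{01}N\log\log N+Q_{12}N+Q_{02}N\log N\le\frac Nr\big(\log\log N+O(1)\big).
\]
Dividing by $\Ent_\pi f$ completes the proof.
\end{proof}

Theorem~\ref{thm:main} follows from \eqref{eq:rho} and Proposition~\ref{prop:trees}.

\appendix
\section{Strong log-concavity alone is not enough}\label{sec:SLC}

For general SLC distributions, a small value of $q$ need not improve \eqref{eq:CGM} by more than a constant factor.

\begin{proposition}
For every $k\ge2$ there is an $r$-homogeneous SLC distribution with $q=1/(2k)$ and $\rho(P)\le66/r$.
\end{proposition}

\begin{proof}
Take disjoint sets $E_1$ and $E_2$, each of size $N:=k^2$, and let $r:=2N-k$.
For an $r$-subset $B$ of $E_1\cup E_2$, put $m(B):=|E_1\setminus B|$ and
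\[
  \pi(B)\propto m(B)!\,\big(k-m(B)\big)! .
\]
By symmetry, $q=k/(2N)=1/(2k)$.

The support is a uniform matroid, so to prove SLC we need only check the derivatives of order $r-2$.
Consider an $(r-2)$-set that misses $A_j\subseteq E_j$, and let $m_j:=|A_j|$ for $j=1,2$.
Let $\bar y_j$ be the average of the variables $y_i$ over $A_j$, or $0$ if $A_j$ is empty.
Up to a positive factor, the corresponding derivative is
\[
  2\bar y_1\bar y_2+\sum_{j:\,m_j\ge2}\frac{\big(\sum_{i\in A_j}y_i\big)^2-\sum_{i\in A_j}y_i^2}{m_j(m_j-1)} .
\]
By Cauchy--Schwarz this is at most $(\bar y_1+\bar y_2)^2$.
It therefore has at most one positive eigenvalue, and $\pi$ is SLC.

For $0\le\ell<k$ we have
\[
  \frac{\pi(m=\ell+1)}{\pi(m=\ell)}=\frac{N-\ell}{N-k+\ell+1}\in\big[(1+1/k)^{-1},\,1+1/k\big].
\]
So each of the $k+1$ values of $m$ has probability at least $1/(e(k+1))$, and $\Var_\pi m\ge k^2/(12e)$.
One step changes $m$ by at most $1$, so $\cE(m,m)\le1/2$.
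Since $r\le2k^2$, we conclude that $\rho(P)\le12e/k^2\le66/r$.
\end{proof}

\end{document}
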